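\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\C}{2^\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\leqm}{\leq_{\mathbf m}}
\newcommand{\leqtt}{\leq_{\mathbf{tt}}}
\newcommand{\leqT}{\leq_{\mathbf T}}
\newcommand{\leqW}{\leq_W^c}
\newcommand{\leqs}{\leq_{sW}^c}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\title[Universality of continuous Weihrauch reducibility]{Universality of continuous Weihrauch reducibility on the Baire 1 functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

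\begin{abstract}
We show that neither continuous Weihrauch reducibility $\leqW$ nor its strong variant $\leqs$ is a well-quasi-order on the Baire 1 functions $f:\C\rightarrow\R$. On the upper semi-continuous functions we find the exact complexity of $\leqs$: it is a complete $\Sig$ quasi-order. This contrasts with theorems of Carroy and of Carroy and Pequignot, by which $\leqs$ well-quasi-orders the continuous functions. We also embed every analytic quasi-order into $\leqW$, using functions of Bourgain rank at most $3$ whose range is a convergent sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reducibilities and hierarchies}
A reducibility arranges objects into a hierarchy when it is a \emph{well-quasi-order}, that is, when it has no infinite descending chain and no infinite antichain. The model is Wadge reducibility on the Borel subsets of $\C$, which is both very fine and almost a well-order. One would like to have such a hierarchy for Borel functions.

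There are two obvious candidates. For $f,g:\C\rightarrow\R$, we write $f\leqW g$ if there are a continuous $k:\C\rightarrow\C$ and a partial continuous $h$ such that for all $A$,
$$f(A)=h(A,g(k(A))).$$
We write $f\leqs g$ if there are such $k$ and $h$ with
$$f(A)=h(g(k(A))).$$
These are \emph{continuous Weihrauch reducibility} and \emph{continuous strong Weihrauch reducibility}. The first is the standard way to compare discontinuity in computable analysis \cite{BGP}. The second is also called \emph{continuous reducibility}. Carroy \cite{Carroy,CarroyThesis} proposed it as the basis for a Wadge theory of Borel functions, and in particular of Baire 1 functions. The basic problem for such a theory is whether these relations are well-quasi-orders.

The known evidence has been positive. For Borel functions into a fixed finite set, a positive answer follows from a theorem of van Engelen, Miller and Steel \cite{vEMS}; see \cite{Hertling2020,KiharaMontalban} for descriptions of such functions by labeled forests. Carroy \cite{Carroy} showed that the $\leqs$-degrees of continuous functions with compact zero-dimensional domain are well-ordered. Carroy and Pequignot \cite{CarroyPequignot} then proved that $\leqs$ well-quasi-orders the continuous functions from analytic zero-dimensional spaces to separable metrizable spaces.

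For discontinuous real-valued functions, hierarchies have been obtained by changing the reducibility. Day, Downey and Westrick \cite{DDW} studied the parallelized version $\leqT$ of $\leqW$, together with two restrictions of it, $\leqtt$ and $\leqm$. They matched $\leqT$ with the Baire hierarchy, and they described $\leqtt$ and $\leqm$ on the Baire 1 functions in terms of the Bourgain rank $|f|_\alpha$. Kihara \cite{Kihara} showed that $\leqm$ semi-well-orders all the Borel functions. These results leave open the structure of $\leqW$ and $\leqs$ themselves, even on the Baire 1 functions.

\subsection{Universality}
We show that the answer is negative for both reducibilities. For $\leqs$, the failure begins with the simplest discontinuous functions, and it is as strong as the definition allows.

Let $\U$ be the standard Borel space of upper semi-continuous functions from $\C$ to $[0,1]$. A $\Sig$ quasi-order is \emph{complete} if every $\Sig$ quasi-order on a standard Borel space is Borel reducible to it.

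\begin{thm}\label{thm:strong}
The relation $\leqs$ on $\U$ is a complete $\Sig$ quasi-order. That is, it is $\Sig$, and for every $\Sig$ quasi-order $R$ on $\C$ there is a Borel map $y\mapsto f_y$ from $\C$ to $\U$ such that
$$x\mathrel{R}y\iff f_x\leqs f_y.$$
\end{thm}

It follows that $\equiv^c_{sW}$ is a complete $\Sig$ equivalence relation on $\U$. The discontinuous upper semi-continuous functions form a single $\leqm$-degree, immediately above that of the non-constant continuous functions \cite{DDW}. So one step up in the $\leqm$-degrees takes $\leqs$ from a well-order to a complete $\Sig$ quasi-order.

Non-reductions for $\leqW$ are harder to obtain, because $h$ has access to the input. They need a second construction.

\begin{thm}\label{thm:weak}
For every analytic quasi-order $R$ on $\C$ there are Baire 1 functions $g_y:\C\rightarrow\R$, with $(y,A)\mapsto g_y(A)$ Borel, such that
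$$x\mathrel{R}y\iff g_x\leqs g_y\iff g_x\leqW g_y.$$
Each $g_y$ has $|g_y|_\alpha\leq 3$, and its range is homeomorphic to $\omega+1$.
\end{thm}

Here ``analytic'' cannot be replaced by ``$\Sig$'' (Proposition \ref{prop:game}). The definitions of $\leqW$ and $\leqs$ make sense for functions between any metrizable spaces, and Theorem \ref{thm:weak} transfers to that setting.

\begin{cor}\label{cor:spaces}
Let $X$ be an uncountable zero-dimensional Polish space, and let $Y$ be a separable metrizable space which is not discrete. Every partial order of size at most $\aleph_1$ embeds into the Baire 1 functions from $X$ to $Y$, under both $\leqW$ and $\leqs$. In particular, both relations have infinite descending chains and infinite antichains.
\end{cor}

Bad behavior was previously known in other settings, such as multivalued problems \cite{BGP} and domains of positive dimension \cite{Schlicht}. The closest result is due to Carroy, Pequignot and Vidny\'anszky \cite{CPV}, who showed that topological embeddability is a complete analytic quasi-order on the continuous functions from $\C$ to $\C$. Their examples cannot serve here, since $\leqs$ well-quasi-orders them. Like those authors, we draw on the work of Louveau and Rosendal \cite{LouveauRosendal}.

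Section \ref{sec:motivation} explains the idea of the constructions. In Section \ref{sec:trees} we code quasi-orders into trees, and in Sections \ref{sec:strong} and \ref{sec:weak} we code trees into functions.

\section{Motivations for the constructions}\label{sec:motivation}

This section is informal, and the proofs do not depend on it.

\subsection{Making a reduction keep pace}
A Baire 1 function can be pictured as a process which reads its input and sometimes changes its mind about the output. A reduction must answer each mind-change of $f$ with at least one mind-change of $g$, but ordinarily it may use more. This freedom to skip ahead is what leads to well-quasi-orders, as in the theorems of Higman and Kruskal. Our task is to take it away.

Think of the input as a set of times $n_1<n_2<\cdots$. At time $n_i$ the process changes its guess to $2^{-n_i}$, and if this happens infinitely often, the output is $0$. So far this is a function of the kind that appears in Solecki's dichotomy for decompositions with closed domains \cite{Solecki}. Now add a second option. After time $n_i$, the process may \emph{exit}, with final output $-2^{-n_{i-1}}$. The size of this output is set by the \emph{previous} mind-change.

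Consider a strong reduction between two such functions. Then $h(0)=0$, so outputs bounded away from $0$ must be answered by outputs bounded away from $0$. Fix $n_1,\dots,n_i$, let $n_{i+1}$ be very large, and then exit. The output of $f$ is $-2^{-n_i}$. If $k$ had answered $n_{i+1}$ with two mind-changes, every output still available to $g$ would be very small. So $k$ must answer with exactly one. If mind-changes also move us along a tree, then a reduction yields a map of trees which sends children to children.

\subsection{Going beyond analytic quasi-orders}
The function $h$ is shared by all inputs. We use this to make a reduction commit to a single real along all the branches of a tree. We then arrange that an infinite path through a tree coded by this real would force $h$ to take two values at one point. This expresses a $\Sig$ condition.

\subsection{When $h$ sees the input}
For $\leqW$, the continuity of $h$ helps only near an input $A$ at which both $f(A)$ and $g(k(A))$ are $0$. We need such an input at every node of the tree. To get one, we allow the process to idle at a node forever while its guesses tend to $0$. The Baire category theorem then shows that the reduction must idle too.

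\section{Preliminaries}

\subsection{Notation}
The inputs of our functions are written $A,B,C$, and we regard them as subsets of $\Nat=\{1,2,\dots\}$. The parameters $x,y\in\C$ are regarded as binary sequences. The empty string is $\lambda$.

We put $\max\emptyset=0$ and $A\restrict n=A\cap[1,n]$. For finite $F$, we write $F\preceq A$, and say that $A$ \emph{extends} $F$, if $A\restrict\max F=F$. We let $F^-=F\setminus\{\max F\}$, and for $n>\max F$ we let $F\concat n=F\cup\{n\}$. For $e>\max F$, put
$$\langle F,e,B\rangle=F\cup\{e\}\cup\{e+n:n\in B\}.$$
The \emph{cell} $[F,e]$ is the clopen set $\{\langle F,e,B\rangle:B\in\C\}$.

Let $B^{[j]}$ consist of the $j$ least elements of $B$, or all of $B$ if there are fewer. The map $B\mapsto B^{[j]}$ is continuous. Let $|B|_j=\min(|B|,j)$.

\subsection{Descriptive set theory}
Our reference is Kechris \cite{Kechris}. We identify $f\in\U$ with the compact set $\{(A,a):0\leq a\leq f(A)\}$. This makes $\U$ a standard Borel space. Its Borel structure is generated by the maps $f\mapsto\max_V f$, for $V$ non-empty and clopen, and the evaluation map $(f,A)\mapsto f(A)$ is Borel.

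\subsection{Reductions}
The definitions in the introduction agree with the usual ones in terms of names, because a partial function between admissibly represented separable metrizable spaces is continuous exactly when it has a continuous realizer \cite{KreitzWeihrauch}. Clearly $f\leqs g$ implies $f\leqW g$.

A continuous $k$ is part of a witness to $f\leqs g$ if and only if, for every $A$ and every sequence $(A_i)$,
\begin{equation}\label{eq:criterion}
g(k(A_i))\rightarrow g(k(A))\implies f(A_i)\rightarrow f(A).
\end{equation}
Indeed, for constant sequences \eqref{eq:criterion} says that $g(k(A))\mapsto f(A)$ is well-defined, and in general it says that this map is continuous.

\subsection{Ranks}
We recall the Bourgain rank \cite{KechrisLouveau,DDW}. Given $f$ and $p<q$, let $P^0=\C$. Obtain $P^{\nu+1}$ from $P^\nu$ by removing each relatively open set that misses $\{f\leq p\}$ or misses $\{f\geq q\}$, and take intersections at limits. The rank $|f|_\alpha$ is the supremum, over $p<q$, of the least $\nu$ with $P^\nu=\emptyset$.

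We also use a version of Hertling's levels of discontinuity \cite{Hertling1996}. Let $D^0(f)$ be the domain of $f$. Let $D^{j+1}(f)$ be the set of points of $D^j(f)$ at which $f\restrict D^j(f)$ is discontinuous, and let $D^\omega(f)=\bigcap_j D^j(f)$. The following facts are immediate from the definition.
\begin{itemize}
\item If $V$ is open, then $D^j(f\restrict V)=D^j(f)\cap V$.
\item If $f\restrict E$ is discontinuous at every point of $E$, then $E\subseteq D^\omega(f)$.
\item For the function $B\mapsto|B|_j$, we have $D^i=\{B:|B|\leq j-i\}$ for all finite $i\geq1$. In particular, $\emptyset\in D^j$ and $D^{j+1}$ is empty.
\end{itemize}

\begin{lemma}\label{lem:levels}
If $f\leqW g$ via $k$ and $h$, then $k(D^j(f))\subseteq D^j(g)$ for all $j\leq\omega$.
\end{lemma}
\begin{proof}
Assume this for $j$. Let $A\in D^j(f)$, and suppose $k(A)\notin D^{j+1}(g)$. If $A_i\rightarrow A$ within $D^j(f)$, then $k(A_i)\rightarrow k(A)$ within $D^j(g)$, so $g(k(A_i))\rightarrow g(k(A))$. Applying $h$ gives $f(A_i)\rightarrow f(A)$. Thus $A\notin D^{j+1}(f)$. The case $j=\omega$ follows by intersecting.
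\end{proof}

\section{Coding quasi-orders into trees}\label{sec:trees}

\subsection{Labels and colors}
Unless we say otherwise, a \emph{tree} is a countable rooted tree in which every node has finite height and at least one child. Its root is $\lambda$, and \emph{branch} means infinite branch.

\begin{defn}
A \emph{labeled tree} is a tree with a label in $\omega$ on each node other than the root. A \emph{homomorphism} $\pi:S\rightarrow T$ sends the root to the root, sends children of $s$ to children of $\pi(s)$, and preserves labels.
\end{defn}

The next proposition is essentially due to Louveau and Rosendal \cite{LouveauRosendal}. We include a proof because we will build on it.

\begin{prop}\label{prop:analytic}
For every analytic quasi-order $R$ on $\C$ there are labeled trees $T_y$, $y\in\C$, such that $x\mathrel{R}y$ if and only if there is a homomorphism from $T_x$ to $T_y$. The underlying tree does not depend on $y$, and each label depends on finitely many bits of $y$.
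\end{prop}
\begin{proof}
Fix a set $W$ of triples of strings such that
$$x\mathrel{R}y\iff\exists v\in\omega^\omega\ \forall n\ (x\restrict n,v\restrict n,y\restrict n)\in W.$$
We may assume that $W$ is closed under initial segments. A \emph{chain of length $r$ ending at $y$} is a tuple $p=(p_0,\dots,p_{2r})$ with $p_{2r}=y$, whose even entries are in $\C$ and whose odd entries are in $\omega^\omega$. Its \emph{links} are the triples $(p_{2i},p_{2i+1},p_{2i+2})$ for $i<r$. Its \emph{$n$-approximation} is obtained by restricting each entry to $n$.

The nodes of $T_y$ other than the root are the pairs $(r,q)$, where $q$ is an $n$-approximation of a chain of length $r$ ending at $y$. For $n=0$, this node is a child of the root and has label $0$. For $n>0$, its parent is obtained by restricting $q$ to $n-1$. Its label is $q_0(n-1)$ if all links of $q$ are in $W$, and $2$ otherwise. Forgetting the last entry of $q$ identifies the underlying trees for different $y$.

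If $v$ witnesses $x\mathrel{R}y$, then appending $v\restrict n$ and $y\restrict n$ to each $n$-approximation gives a homomorphism from $T_x$ to $T_y$. Conversely, the nodes of $T_x$ with $r=0$ form a single branch whose labels, after the first, spell $x$. Its image under a homomorphism determines a chain $p$ ending at $y$, with $p_0=x$ and $p_{2i}\mathrel{R}p_{2i+2}$ for each link. So $x\mathrel{R}y$.
\end{proof}

To reach $\Sig$, we add a constraint which relates different branches.

\begin{defn}
A \emph{coloring} of a tree $T$ is a map $c:T\rightarrow\omega$ which is non-decreasing and eventually constant along each branch $b$. We write $c(b)$ for the eventual value. Let $\pi:S\rightarrow T$ be a map between colored trees which sends the root to the root and children to children. We say that $\pi$
\begin{itemize}
\item \emph{respects colors} if $c(\pi(b'))=c(\pi(b))$ implies $c(b')=c(b)$, for all branches $b,b'$ of $S$;
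\item \emph{strongly respects colors} if $c(\pi(s))=c(\pi(b))$ implies $c(s)=c(b)$, for all nodes $s$ and branches $b$ of $S$.
\end{itemize}
\end{defn}

The second property implies the first, by taking $s$ far along $b'$.

\begin{prop}\label{prop:sigma}
For every $\Sig$ quasi-order $R$ on $\C$ there are colored labeled trees $T_y$, $y\in\C$, with the following properties.
\begin{enumerate}
\item If $x\mathrel{R}y$, then some homomorphism from $T_x$ to $T_y$ strongly respects colors.
\item If some homomorphism from $T_x$ to $T_y$ respects colors, then $x\mathrel{R}y$.
\end{enumerate}
The underlying tree does not depend on $y$, and each label and color depends on finitely many bits of $y$.
\end{prop}
\begin{proof}
By the normal form for $\mathbf\Pi^1_1$ sets,
$$x\mathrel{R}y\iff\exists v\in\C\ \big(U(x,v,y)\text{ is well-founded}\big).$$
Here $U(x,v,y)\subseteq\omega^{<\omega}$ contains $\lambda$ and is closed under initial segments, and whether it contains $\sigma$ depends only on the first $|\sigma|$ bits of $x$, $v$ and $y$. Define chains and approximations as before, now with all entries in $\C$. For a chain $p$ of length $r$, let $U_i(p)=U(p_{2i},p_{2i+1},p_{2i+2})$ for $i<r$. By convention, $p_i=0^\omega$ for $i>2r$.

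The tree $T_y$ has the following nodes. Numbers, pairs and triples used as labels are coded by distinct elements of $\omega$.
\begin{itemize}
\item The children of the root are nodes $(r)$ for $r\in\omega$, all with label $0$.
\item There is a \emph{main node} $(r,d,\sigma,q)$ whenever $d\in\{0,1\}$, $\sigma\in\omega^n$, and $q$ is an $n$-approximation of a chain of length $r$ ending at $y$. If $n=0$, it is a child of $(r)$ and has label $d$. If $n>0$, its parent is obtained by restricting $\sigma$ and $q$ to $n-1$, and its label is $(\sigma(n-1),q_0(n-1))$.
\item To each such main node we attach an infinite \emph{test path} for each $i\in\omega$, $l<n$ and $a\in\{0,1\}$. All nodes of this path have label $(i,l,a)$.
\end{itemize}

Each main node $(r,d,\sigma,q)$ has a \emph{phase}, defined as follows. Cut from $\sigma$ its shortest initial segment outside $U_0(q)$. Then cut from the remainder its shortest initial segment outside $U_1(q)$, and so on. Stop when $r$ pieces have been cut, or when there is no such segment. The phase is the number of pieces cut. The approximation $q$ is long enough to decide every question asked here, and the phase does not decrease along a branch.

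We use formal symbols as colors. The root and its children have color $\mathsf{start}$. A main node $(r,d,\sigma,q)$ has color $\mathsf{link}(r,j)$ if its phase is $j<r$, and color $\mathsf{end}(r,d)$ if its phase is $r$. The nodes of its test path with label $(i,l,a)$ have color
$$\mathsf{test}(r,i,l,a+q_i(l)),$$
where addition is modulo $2$. Number the colors injectively, independently of $y$, so that $\mathsf{start}$ comes first and, for each $r$, the colors $\mathsf{link}(r,0),\dots,\mathsf{link}(r,r-1)$ appear in order, followed by the two colors $\mathsf{end}(r,d)$, followed by the colors $\mathsf{test}(r,\dots)$. This is possible because each color is required to follow only finitely many others. We obtain a coloring of $T_y$.

For (1), let $U(x,v,y)$ be well-founded. Given an approximation $q$ of a chain of length $r$ ending at $x$, let $q^+$ be obtained by appending the corresponding initial segments of $v$ and $y$. Let $\pi$ send $(r)$ to $(r+1)$, send $(r,d,\sigma,q)$ to $(r+1,d,\sigma,q^+)$, and send test paths to test paths with the same label. This is a homomorphism.

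With one exception, the color of $\pi(s)$ determines the color of $s$. The color $\mathsf{start}$ comes only from $\mathsf{start}$. For $j<r$, the color $\mathsf{link}(r+1,j)$ comes only from $\mathsf{link}(r,j)$, and $\mathsf{end}(r+1,d)$ comes only from $\mathsf{end}(r,d)$. For the test colors, note that $q^+_i(l)+q_i(l)$ does not depend on $q$: it is $v(l)$ if $i=2r+1$, it is $y(l)$ if $i=2r+2$, and it is $0$ otherwise. The exception is $\mathsf{link}(r+1,r)$, which comes from both colors $\mathsf{end}(r,d)$. But a branch $\pi(b)$ of this color would give an infinite path through $U(x,v,y)$. So $\pi$ strongly respects colors.

For (2), suppose that $\pi:T_x\rightarrow T_y$ respects colors, and let $\pi((0))=(r)$. For each $d$ and $\sigma$, there is exactly one main node above $(0)$ with these two entries, and its color is $\mathsf{end}(0,d)$. Because labels are preserved, its image is a main node $(r,d,\sigma,q^{d,\sigma})$, and $q_0^{d,\sigma}$ is an initial segment of $x$.

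We claim that the approximations $q^{d,\sigma}$ are pairwise compatible. Suppose that $q_i^{d,\sigma}(l)\neq q_i^{d',\sigma'}(l)$. In $T_x$, take the test path labeled $(i,l,0)$ at the node for $(d,\sigma)$, and the test path labeled $(i,l,1)$ at the node for $(d',\sigma')$. They have different colors, and their images have the same color. This is a contradiction.

So all the $q^{d,\sigma}$ approximate one chain $p$, with $p_0=x$ and $p_{2r}=y$. Suppose that some $U_j(p)$ has an infinite path $Z$, and take $j$ least. For $i<j$, let $\sigma_i$ be the shortest string of zeros outside $U_i(p)$. For each $d\in\{0,1\}$, the sequence $\sigma_0\concat\cdots\concat\sigma_{j-1}\concat Z$ determines a branch of main nodes above $(0)$, of color $\mathsf{end}(0,d)$. The images of these two branches both have color $\mathsf{link}(r,j)$, which is again a contradiction. Thus $p_{2i}\mathrel{R}p_{2i+2}$ for all $i<r$, and so $x\mathrel{R}y$.
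\end{proof}

\subsection{From labels to weights}
Our functions will preserve labels only in the weak sense that labels cannot decrease. This is enough.

\begin{defn}
A \emph{weighted tree} is a tree $T$ with a map $w:T\rightarrow\{0,1,2\}$ such that $w(\lambda)=0$, and $w(t)=2$ exactly when $t$ is a child of the root. A \emph{simulation} $\pi:S\rightarrow T$ sends children of $s$ to children of $\pi(s)$, and satisfies $w(s)\leq w(\pi(s))$ for all $s$.
\end{defn}

The condition on weight $2$ forces a simulation to send the root to the root.

Given a labeled tree $T$, we form a weighted tree $T^\circ$ by subdividing edges. If $t'$ is a child of $t$ and has label $n$, replace the edge from $t$ to $t'$ by a path. The weights along this path, after $t$ and up to and including $t'$, spell the word $(01)^n10$, preceded by a $2$ if $t$ is the root. If $T$ is colored, the new nodes on this path get the color of $t$.

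\begin{lemma}\label{lem:subdivide}
Every homomorphism $S\rightarrow T$ extends to a simulation $S^\circ\rightarrow T^\circ$, and every simulation $S^\circ\rightarrow T^\circ$ restricts to a homomorphism $S\rightarrow T$. For colored trees, both operations preserve respecting colors and strongly respecting colors.
\end{lemma}
\begin{proof}
The extension is clear. Let $\pi$ be a simulation, and suppose inductively that $s\in S$ and $\pi(s)\in T$ have the same height in $S$ and $T$. Let $s'$ be a child of $s$ in $S$, with label $n$. The image of the path from $s$ to $s'$ starts along the path from $\pi(s)$ to some child $t'$, with label $n'$. If $n\neq n'$, then at some position one of the two words has $01$ and the other has $10$, so $\pi$ decreases a weight. Hence $n=n'$ and $\pi(s')=t'$. The statement about colors holds because branches keep their colors and each new node has the color of the last old node below it.
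\end{proof}

\subsection{Following a tree}
Fix $\kappa:\Nat\rightarrow\omega$ which takes every value infinitely often on every residue class modulo $6$. For each node $t$ of a tree, fix a list $t*0,t*1,\dots$ of its children, with repetitions allowed. In each of the next two sections, certain numbers will be called \emph{moves}. If the moves in a set $A$ are $n_1<\dots<n_i$, put
$$t_T(A)=(\cdots(\lambda*\kappa(n_1))*\cdots)*\kappa(n_i)\in T.$$
If $A$ has infinitely many moves, $t_T(A)$ is the resulting branch. Every child of $t_T(F)$ equals $t_T(F\concat n)$ for infinitely many moves $n$.

For the trees $T_y$ of Propositions \ref{prop:analytic} and \ref{prop:sigma}, we use lists which do not depend on $y$, and we give $T_y^\circ$ the induced lists. Then for each finite $F$, the weight and the color of $t_{T_y^\circ}(F)$ depend on finitely many bits of $y$.

\section{The $\leqs$ degrees of semi-continuous functions}\label{sec:strong}

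In this section we prove Theorem \ref{thm:strong}. The moves are the odd numbers, and $M$ is the closed set of all sets of odd numbers.

We want the values on $M$ to record colors, so they will not tend to $0$ as they did in Section \ref{sec:motivation}. This calls for two adjustments. Each exit will carry uncountably many values, so that it cannot be imitated within $M$. Also, we add a separate piece to the domain, whose purpose is to force $h(0)=0$.

Fix a continuous injection $\theta:\C\rightarrow[0,1]$. For $j\in\omega$, define $z_j:\C\rightarrow(1/2,1]$ by
$$z_j(B\oplus C)=\tfrac12+4^{-|B|_j-1}(1+\theta(C)).$$
This function is upper semi-continuous. Its sets $D^i$ are those of $B\mapsto|B|_j$, with $C$ arbitrary. Hence $z_j$ takes uncountably many values on $D^j(z_j)$, and $D^{j+1}(z_j)$ is empty. Putting $\rho_i(B\oplus C)=B^{[i]}\oplus C$, we have $z_i=z_j\circ\rho_i$ whenever $i\leq j$. Define $z:\C\rightarrow[-1,0]$ by
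$$z(\emptyset)=0,\qquad z(\langle\emptyset,j,B\rangle)=4^{-j}(z_j(B)-2).$$

\begin{defn}
Let $T$ be a colored weighted tree, and write $t$ for $t_T$. For finite $F\in M$, infinite $A\in M$, even $e>\max F$, and any $B$, put
\begin{align*}
u_T(F)&=2+4^{-c(t(F))}(1+2^{-\max F}),\\
u_T(A)&=2+4^{-c(t(A))},\\
u_T(\langle F,e,B\rangle)&=4^{-\max F^-}\,z_{w(t(F))}(B).
\end{align*}
Let $f_T$ be the function on two disjoint copies of $\C$ which is $u_T$ on the first copy and $z$ on the second.
\end{defn}

The domain of $f_T$ is homeomorphic to $\C$. We regard $M$ as a subset of the first copy, and we write $o$ for the empty set of the second copy. The values of $f_T$ on $M$ form a countable subset of $(2,4]$. Its other values lie in $(0,1]$ on the first copy and in $[-1,0]$ on the second.

\begin{lemma}\label{lem:fT}
The function $f=f_T$ has the following properties.
\begin{enumerate}
\item It is upper semi-continuous, and $f(A)=\lim_n f(A\restrict n)$ in each copy.
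\item The set $D^\omega(f)$ is contained in $M$ and contains the finite members of $M$.
\item The point $o$ is the only point such that $f(V\cap D^j(f))$ is uncountable for all of its neighborhoods $V$ and all $j<\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point outside $M\cup\{o\}$ lies in a cell on which $f$ is an increasing affine function of some $z_j$, and $f$ is continuous at $o$. This gives (1) outside $M$, and it gives $D^\omega(f)\subseteq M$.

Let $A\in M$. Since colors are eventually constant, $f(A\restrict n)\rightarrow f(A)$. Since colors do not decrease, $f$ is at most $f(A\restrict n)$ on all sets extending $A\restrict n$. This completes (1). For finite $F\in M$, the limit superior of $f(F\concat n)$ over odd $n$ is less than $f(F)$. So the restriction of $f$ to the finite members of $M$ is everywhere discontinuous, which completes (2).

Every neighborhood of $o$ contains the cell of $z_j$ for all large $j$, so $o$ has the property in (3). Any other point of the second copy has a neighborhood which misses some $D^j(f)$. In the first copy $D^3(f)\subseteq M$, because weights are at most $2$, and $f(M)$ is countable.
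\end{proof}

\begin{prop}\label{prop:lift}
If a simulation $\pi:S\rightarrow T$ strongly respects colors, then $f_S\leqs f_T$.
\end{prop}
\begin{proof}
We answer each move with a move whose time codes the whole history. For finite $F\in M$ we define a number $\nu(F)$, and we put
$$F^*=\{\nu(E):\emptyset\neq E\preceq F\}.$$
Let $\nu(\emptyset)=0$. Going through the other $F$ in order of $\max F$, let $\nu(F)$ be a move not used before, greater than $\max F$ and $\nu(F^-)$, such that $t_T(F^*)=\pi(t_S(F))$. This is possible because $\pi$ sends children to children. Then $\nu$ is injective, $\max F^*=\nu(F)$, and $(F^*)^-=(F^-)^*$. Only finitely many sets have a given maximum, so
\begin{equation}\label{eq:proper}
\nu(F_i)\rightarrow\infty\implies\max F_i\rightarrow\infty.
\end{equation}

Let $k$ be the identity on the second copy. On the first copy, put
$$k(A)=\bigcup_{F\preceq A}F^*\quad\text{for }A\in M,\qquad k(\langle F,e,B\rangle)=\langle F^*,e^*,\rho_j(B)\rangle.$$
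Here $j=w(t_S(F))$, and $e^*$ is the least even number greater than $e$ and $\nu(F)$. The map $k$ is continuous on each cell. It is continuous at the points of $M$ because it sends sets extending $F$ to sets extending $F^*$, and the next element after $F^*$ is at least the next element after $F$.

Write $f=f_S$ and $g=f_T$. Since $\pi$ does not decrease weights, for $A=\langle F,e,B\rangle$ and $j$ as above we have
\begin{equation}\label{eq:exit}
g(k(A))=4^{-\nu(F^-)}z_j(B),\qquad f(A)=4^{-\max F^-}z_j(B).
\end{equation}
We check \eqref{eq:criterion}. Suppose that $g(k(A_i))\rightarrow g(k(A))$.

If $g(k(A))<0$, then $A$ and almost all $A_i$ are in the second copy, where $f=g\circ k$.

If $g(k(A))=0$, then $A=o$, and almost all $A_i$ are outside $M$. For those in the second copy, $f=g\circ k$. For those in the first, \eqref{eq:exit} and \eqref{eq:proper} give $f(A_i)\rightarrow0$.

Suppose $A=\langle F,e,B\rangle$ is in the first copy. The intervals $[4^{-n}/2,4^{-n}]$ are disjoint and accumulate only at $0$, and $\nu$ is injective. So almost all $A_i$ lie in cells $[F_i,e_i]$ of the first copy with $F_i^-=F^-$. On these cells, $f$ is a fixed multiple of $g\circ k$ by \eqref{eq:exit}.

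If $A\in M$ is finite, then $g(k(A))$ is isolated in the range of $g$, and it determines $\nu(A)$. So $A_i=A$ for almost all $i$.

Finally, let $A\in M$ be infinite, and let $b=t_S(A)$. For almost all $i$, we have $A_i\in M$, and the node or branch $\pi(t_S(A_i))$ has color $c(\pi(b))$. Since $\pi$ strongly respects colors, $t_S(A_i)$ then has color $c(b)$. Along any subsequence of finite $A_i$ we have $\nu(A_i)\rightarrow\infty$, and hence $\max A_i\rightarrow\infty$. So $f(A_i)\rightarrow2+4^{-c(b)}=f(A)$.
\end{proof}

The converse is the main step. It shows that an arbitrary reduction must keep pace with its input.

\begin{prop}\label{prop:rigid}
If $f_S\leqs f_T$, then there is a simulation from $S$ to $T$ which respects colors.
\end{prop}
\begin{proof}
Write $f=f_S$ and $g=f_T$, and let $f=h\circ g\circ k$. By Lemmas \ref{lem:levels} and \ref{lem:fT}(2), $k$ sends finite members of $M$ into $M$.

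Let $V$ be a neighborhood of $k(o)$. The set $g(V\cap D^j(g))$ contains $g(k(k^{-1}(V)\cap D^j(f)))$, which $h$ maps onto an uncountable set. By Lemma \ref{lem:fT}(3), $k(o)=o$. Thus $h(0)=0$, and for every $\eps>0$ there is $\delta>0$ such that for all $A$,
\begin{equation}\label{eq:far}
f(A)\geq\eps\implies|g(k(A))|\geq\delta.
\end{equation}

\smallskip\noindent\emph{Claim.} Let $F\in M$ be finite. Then $G=k(F)$ is finite. For every sufficiently large move $n$, there is a move $n'$ such that $k(F\concat n)=G\concat n'$ and
$$w(t_S(F\concat n))\leq w(t_T(G\concat n')).$$

To prove this, take $\delta$ as in \eqref{eq:far} for $\eps=4^{-\max F}/2$, and fix $N$ with $4^{-N}<\delta$. Let $Q$ be the closed set of all members of $M$ which have at most one element $\geq N$.

Let $n>\max F$ be any move. Put $H=k(F\concat n)\in M$ and $j=w(t_S(F\concat n))$. For each even $e>n$, the function $f$ takes uncountably many values on $[F\concat n,e]\cap D^j(f)$. Since $g(M)$ is countable, we can choose $A_e$ in this set with $k(A_e)\notin M$. As $e\rightarrow\infty$ we have $A_e\rightarrow F\concat n$, so $k(A_e)\rightarrow H$. Therefore, for large $e$, the point $k(A_e)$ lies in a cell $[H_e,e']$ of the first copy with $H_e\in M$ and $e'$ even, and $H_e\rightarrow H$.

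Now $f(A_e)>\eps$, so
$$4^{-\max H_e^-}\geq g(k(A_e))\geq\delta>4^{-N}.$$
Hence $\max H_e^-<N$, which means that $H_e\in Q$. Also $k(A_e)\in D^j(g)$, so $w(t_T(H_e))\geq j$. Since $Q$ is closed, $H\in Q$.

The set $Q$ does not depend on $n$, and $k(F\concat n)\rightarrow G$. So $G\in Q$, and in particular $G$ is finite. Let $n$ be so large that $H$ agrees with $G$ up to $\max(N,\max G)$. We have $H\neq G$, because $f(F\concat n)\neq f(F)$. Since $H\in Q$, it follows that $H=G\concat n'$ for a single move $n'>N$. For large $e$, the set $H_e\in Q$ agrees with $H$ up to $n'$, and so $H_e=H$. Thus $w(t_T(H))\geq j$, and the claim is proved.

\smallskip
We now choose finite sets $F_s\in M$ with $t_S(F_s)=s$. Let $F_\lambda=\emptyset$. If $s'$ is a child of $s$, let $F_{s'}=F_s\concat n$, where $n$ is a move which leads to $s'$ and is large enough for the claim. By the claim, $\pi(s)=t_T(k(F_s))$ defines a simulation.

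For a branch $b$ of $S$, let $A_b$ be the union of the $F_s$ along $b$. By continuity, $k(A_b)$ is the union of the $k(F_s)$ along $b$. This is an infinite member of $M$ with $t_T(k(A_b))=\pi(b)$. Therefore
$$2+4^{-c(b)}=f(A_b)=h(2+4^{-c(\pi(b))}),$$
and $\pi$ respects colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
The continuous maps $k:\C\rightarrow\C$ form a Polish space, and \eqref{eq:criterion} is a Borel condition on $f$, $g$, $k$, $A$ and $(A_i)$. So $\leqs$ is $\Sig$ on $\U$.

Given $R$, take the trees $T_y$ of Proposition \ref{prop:sigma}. Let $f_y$ be $f_{T_y^\circ}$, transferred to $\C$ by a fixed homeomorphism and rescaled by the increasing affine map from $[-1,4]$ onto $[0,1]$. These changes do not affect its degree. If $x\mathrel{R}y$, then $f_x\leqs f_y$ by Proposition \ref{prop:sigma}(1), Lemma \ref{lem:subdivide} and Proposition \ref{prop:lift}. If $f_x\leqs f_y$, then $x\mathrel{R}y$ by Proposition \ref{prop:rigid}, Lemma \ref{lem:subdivide} and Proposition \ref{prop:sigma}(2).

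By Lemma \ref{lem:fT}(1), the maximum of $f_{T_y^\circ}$ on a clopen set $V$ is the supremum of its values at the finite sets in $V$. Each of these countably many values depends on finitely many bits of $y$. So $y\mapsto f_y$ is Borel.
\end{proof}

\section{The $\leqW$ degrees of functions of small rank}\label{sec:weak}

In this section we prove Theorem \ref{thm:weak}. Colors are not needed. We now call a number a \emph{tick}, a \emph{move} or an \emph{exit} according as it is $0$, $1$ or $2$ modulo $3$, and $M$ is now the closed set of all sets which contain no exit. Recall that $t_T(A)$ depends only on the moves in $A$.

For finite $F\in M$, we define $m(F)$ to mark the start of the period which ended with the last move. If $F$ has no move, let $m(F)=0$. Otherwise, let $m(F)$ be the least element of $F$ which is greater than all the moves of $F$ other than the last one. In particular,
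\begin{equation}\label{eq:two}
\text{if $F$ has two moves greater than $N$, then $m(F)>N$.}
\end{equation}

\begin{defn}
Let $T$ be a weighted tree. Put $g_T(A)=0$ for infinite $A\in M$. For finite $F\in M$, put
$$g_T(F)=\begin{cases}8^{-m(F)}&\text{if $F$ ends with a move,}\\-8^{-\max F}&\text{otherwise.}\end{cases}$$
For each exit $e>\max F$ and each $B$, put
$$g_T(\langle F,e,B\rangle)=-\big(2+|B|_{w(t_T(F))}\big)\,8^{-m(F)}.$$
\end{defn}

Every non-zero value of $g_T$ can be written uniquely as $a8^{-n}$, with $n\in\omega$ and $a\in\{1,-1,-2,-3,-4\}$. So the range of $g_T$ is homeomorphic to $\omega+1$.

Call $A\in M$ \emph{idle} if it is infinite but has only finitely many moves. For idle $A$, let $m^+(A)$ be the least element of $A$ greater than all its moves. If $F\preceq A$ contains $m^+(A)$ and $n>\max F$ is a move, then $m(F\concat n)=m^+(A)$. Adding further ticks does not change this value.

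\begin{lemma}\label{lem:gT}
The function $g=g_T$ has the following properties.
\begin{enumerate}
\item For all $A$, $g(A)=\lim_n g(A\restrict n)$. In particular, $g$ is Baire 1.
\item The set $D^\omega(g)$ is contained in $M$ and contains the finite members of $M$.
\item For infinite $A\in M$, $g$ is discontinuous at $A$ if and only if $A$ is idle.
\item $|g|_\alpha\leq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A\in M$ has infinitely many moves, then $g$ is continuous at $A$ by \eqref{eq:two}. If $A$ is idle, then $g(A\restrict n)\rightarrow0$, but $A$ is also a limit of sets $F\concat n$ with value $8^{-m^+(A)}$. For all other $A$, the sequence $g(A\restrict n)$ is eventually $g(A)$. This proves (1) and (3).

For finite $F\in M$ we have $g(F)\neq0$, while $g(F\concat n)\rightarrow0$ along ticks $n$. On a cell $[F,e]$ with $e$ an exit, $g$ is a non-constant affine function of $|B|_j$, where $j=w(t_T(F))$. This proves (2).

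For (4), fix $p<q$. It suffices to find closed sets $K'\subseteq K$ such that $K\setminus K'$ contains one of $\{g\leq p\}$ and $\{g\geq q\}$ and misses the other. For then $P^1\subseteq K$, $P^2\subseteq K'$, and $P^3=\emptyset$.

Suppose first that $q>0$. The members of $\{g\geq q\}$ are finite sets in $M$ which end with a move. If $F$ and $F'$ are two of them and $F'$ properly extends $F$, then $m(F')\geq\min(F'\setminus F)$. Since $8^{-m(F')}\geq q$, this bounds $\min(F'\setminus F)$. So $\{g\geq q\}$ is discrete, and hence it is open in its closure.

Otherwise $p<0$. The set $\{g\leq p\}$ has only finitely many points in $M$, and its part outside $M$ is open. So its complement is a difference of two closed sets, as required.
\end{proof}

\begin{prop}\label{prop:weak}
For weighted trees $S$ and $T$, the following are equivalent.
\begin{enumerate}
\item There is a simulation from $S$ to $T$.
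\item $g_S\leqs g_T$.
\item $g_S\leqW g_T$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $f=g_S$ and $g=g_T$.

$(1\implies2)$. Define $\nu$ and $F^*$ as in the proof of Proposition \ref{prop:lift}, except that $\nu(F)$ is chosen to be a tick when $\max F$ is a tick. Define $k$ on $M$ as there, and let
$$k(\langle F,e,B\rangle)=\langle F^*,e^*,B^{[j]}\rangle,$$
where $j=w(t_S(F))$ and $e^*$ is the least exit greater than $e$ and $\nu(F)$. As before, $k$ is continuous and \eqref{eq:proper} holds.

The sets $F$ and $F^*$ have the same pattern of ticks and moves, so $m(F^*)=\nu(F\restrict m(F))$. Hence for every $A$, either $f(A)=g(k(A))=0$, or there are $a\in\{1,-1,-2,-3,-4\}$ and a finite $E\in M$ such that
$$f(A)=a8^{-\max E}\quad\text{and}\quad g(k(A))=a8^{-\nu(E)}.$$
Put $h(0)=0$ and $h(a8^{-\nu(E)})=a8^{-\max E}$. This is well-defined because $\nu$ is injective, and it is continuous by \eqref{eq:proper}.

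$(2\implies3)$ is immediate.

$(3\implies1)$. Let $f(A)=h(A,g(k(A)))$. The finite members of $M$ are dense in $M$, so $k(M)\subseteq M$ by Lemmas \ref{lem:levels} and \ref{lem:gT}(2). Call $A$ \emph{good} if both $A$ and $k(A)$ are idle.

\smallskip\noindent\emph{Claim 1.} Every finite $F\in M$ can be extended to a good set by adding only ticks.

Let $K$ be the Cantor set of all extensions of $F$ by ticks. The function $f\restrict K$ is discontinuous at each finite member of $K$, and these are dense in $K$. On the other hand, the restriction of $f$ to a set on which $k$ is constant is continuous. So for each finite $G$, the closed set $K\cap k^{-1}(G)$ is nowhere dense in $K$. By the Baire category theorem, there is an infinite $A\in K$ with $k(A)$ infinite. This $A$ is idle, so $A\in D^1(f)$ and $k(A)\in D^1(g)$. By Lemma \ref{lem:gT}(3), $k(A)$ is idle.

\smallskip\noindent\emph{Claim 2.} Let $A$ be good, and let $s'$ be a child of $t_S(A)$. Then there is a good $A'$ with $t_S(A')=s'$ such that $t_T(k(A'))$ is a child of $t_T(k(A))$ of weight at least $w(s')$.

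Let $\eps=8^{-m^+(A)}$. We have $h(A,0)=0$. By the continuity of $h$ at this point, there are a neighborhood $V$ of $A$ and $\delta>0$ such that
\begin{equation}\label{eq:local}
B\in V\text{ and }|f(B)|\geq\eps\implies|g(k(B))|\geq\delta.
\end{equation}
Choose a tick $N\in k(A)$, greater than all the moves of $k(A)$, with $4\cdot8^{-N}<\delta$. Let $G=k(A)\restrict N$. Choose $F\preceq A$ containing $m^+(A)$, and so long that every set extending $F$ lies in $V$ and has an image extending $G$.

Let $n$ be a move with $t_S(F\concat n)=s'$, and put $H=k(F\concat n)\in M$. Since $f(F\concat n)=\eps$, we have $|g(H)|\geq\delta$. As $H$ extends $G$, this is possible only if $H$ is finite, ends with a move, and has $m(H)<N$. By \eqref{eq:two}, $H$ has exactly one move greater than $N$. So $t_T(H)$ is a child of $t_T(G)=t_T(k(A))$. Note also that $|g|<\delta$ on every proper extension of $H$ within $M$. Indeed, such an extension is infinite, or ends with a tick greater than $N$, or ends with its second or later move greater than $N$.

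Choose a tick $n'$ so large that every set extending $F\concat n\concat n'$ has an image extending $H$. By Claim 1, extend $F\concat n\concat n'$ by ticks to a good set $A'$. Then $t_S(A')=s'$. Let $j=w(s')$. For $i\geq n'$, let
$$A_i=\langle A'\restrict i,e_i,\emptyset\rangle,$$
where $e_i$ is the least exit greater than $i$. Then $A_i\rightarrow A'$, $A_i\in V\cap D^j(f)$, and $f(A_i)=-2\eps$. Hence $k(A_i)\in D^j(g)$, and $|g(k(A_i))|\geq\delta$ by \eqref{eq:local}.

The sets $k(A_i)$ converge to the infinite set $k(A')$, so for large $i$ they properly extend $H$. By the note above, they are then outside $M$. So $k(A_i)$ lies in a cell $[H_i,e]$, where $H\preceq H_i\in M$ and $e$ is an exit. Since $|g(k(A_i))|\geq\delta$, we have $m(H_i)<N$. By \eqref{eq:two}, $H_i$ has the same moves as $H$. The cell meets $D^j(g)$, so $w(t_T(H))=w(t_T(H_i))\geq j$. Finally, $H_i\rightarrow k(A')$, so $k(A')$ also has the same moves as $H$. Thus $t_T(k(A'))=t_T(H)$, and Claim 2 is proved.

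\smallskip
By Claim 1, there is a good set $A_\lambda$ with no moves. Applying Claim 2 recursively, we obtain good sets $A_s$ with $t_S(A_s)=s$ for all $s\in S$, such that $s\mapsto t_T(k(A_s))$ is a simulation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Take the trees $T_y$ of Proposition \ref{prop:analytic}, and let $g_y=g_{T_y^\circ}$. The equivalences follow from Lemma \ref{lem:subdivide} and Proposition \ref{prop:weak}. The map $(y,A)\mapsto g_y(A)$ is the pointwise limit of the continuous maps $(y,A)\mapsto g_y(A\restrict n)$, so it is Borel. The bound on the rank is Lemma \ref{lem:gT}(4).
\end{proof}

For explicit chains and antichains, one branch suffices. Given $Z\subseteq\omega$, let $L_Z$ be a single branch whose weights after the root are $2,Z(0),Z(1),\dots$. By Proposition \ref{prop:weak}, $g_{L_Z}\leqW g_{L_{Z'}}$ if and only if $Z\subseteq Z'$.

\begin{proof}[Proof of Corollary \ref{cor:spaces}]
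The space $X$ contains a copy of $\C$ and retracts onto it \cite[6.5 and 7.3]{Kechris}, and $Y$ contains a copy of $\omega+1$. Composing $g_y$ with the retraction, and with an embedding of its range into $Y$, gives a Baire 1 function from $X$ to $Y$ of the same $\leqs$-degree. Now apply Theorem \ref{thm:weak} to inclusion modulo finite sets. By Parovi\v{c}enko's theorem \cite{Parovicenko}, every Boolean algebra of size at most $\aleph_1$, and hence every partial order of that size, embeds into $\mathcal P(\omega)/\mathrm{fin}$.
\end{proof}

We finish by showing that $\leqW$ cannot reach the complexity of $\leqs$. The reason is that $\leqW$ is characterized by a game, as shown by Nobrega and Pauly \cite{NobregaPauly}. We give a version of their game for real-valued functions.

\begin{prop}\label{prop:game}
If $(y,A)\mapsto f_y(A)$ is a Borel map from $\C\times\C$ to $\R$, then $\{(x,y):f_x\leqW f_y\}$ is $\mathbf\Delta^1_2$.
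\end{prop}
\begin{proof}
Player I plays the bits of $A$. Player II plays the bits of $B$, and may pass. In each round, II also lists finitely many pairs $(J,J')$ of rational open intervals. Player II wins if all of the following hold.
\begin{itemize}
\item All bits of $B$ are eventually played.
\item For each listed pair, $f_y(B)\in J$ implies $f_x(A)\in J'$.
\item There are listed pairs with $f_y(B)\in J$ and $J'$ arbitrarily short.
\end{itemize}
Given a reduction, II wins by playing $k(A)$ and eventually listing each pair for which the implication holds on all inputs consistent with the play so far. The third condition then follows from the continuity of $h$. Conversely, a winning strategy defines a continuous $k$. Each pair is listed on the basis of finitely many bits of $A$, so the map $(A,f_y(k(A)))\mapsto f_x(A)$ is continuous.

The winning condition is Borel in $x$, $y$ and the play. So the statement that II has a winning strategy is $\Sig$. By Borel determinacy, it is equivalent to the $\mathbf\Pi^1_2$ statement that I has none.
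\end{proof}

A complete $\Sig$ quasi-order is not $\mathbf\Delta^1_2$. So Theorem \ref{thm:strong} shows that no game on $\omega$ whose winning condition is Borel in $f$, $g$ and the play can characterize $\leqs$ on $\U$.

\section{Further directions and open questions}

\subsection{Functions of rank 2}
For $\leqs$, the Bourgain rank at which the well-quasi-order fails is now known exactly: it holds at rank $1$ and fails at rank $2$. For $\leqW$, there is a single degree at rank $1$, and the well-quasi-order fails by rank $3$. The proof of Proposition \ref{prop:weak} needs guesses which leave a neighborhood of $0$ and then return, and this is where rank $3$ comes from.

\begin{question}
Is $\leqW$ a well-quasi-order on the semi-continuous functions, or on all functions of Bourgain rank $2$?
\end{question}

\subsection{Discrete ranges}
Both constructions use the continuity of $h$ at a limit point of the range. Between Corollary \ref{cor:spaces} and the positive result for finite ranges \cite{vEMS}, exactly one separable metrizable range space remains.

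\begin{question}
Are $\leqW$ and $\leqs$ well-quasi-orders on the Borel functions from $\C$ to the discrete space $\omega$?
\end{question}

\end{document}
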